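\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\strat}{\mathcal{X}}
\newcommand{\hannan}{\mathcal{H}}
\newcommand{\budget}{\mathcal{E}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\gap}{Gap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dkl}{D_{\mathrm{KL}}}

\theoremstyle{plain}
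\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Purification and no regret under payoff shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global behavior of imitation and learning in finite games with persistent payoff shocks.
In every game and at every noise level, the three standard multi-population versions of the stochastic replicator dynamics purify play:
the distance to the set of pure profiles tends to zero in probability.
The same mechanism makes learning regret-free.
Even at a constant learning rate, each player's expected regret is $O(\sqrt{T\log T})$, and empirical play converges almost surely to the set of coarse correlated equilibria.
Under imitation, it converges instead to a set of coarse correlated equilibria with explicit switching costs.
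The argument extends to fictitious play, which has no regret in any finite game if the players revise at random times, or if they take turns in the presence of shocks.
In zero-sum games with a unique equilibrium, shocks of any size give simultaneous fictitious play the $O(T^{-1/2})$ rate conjectured by Karlin.
\end{abstract}

\keywords{Stochastic replicator dynamics; payoff shocks; no regret; coarse correlated equilibria; fictitious play; entropy}

\maketitle


\section{Introduction}
\label{sec:introduction}

Evolutionary game theory asks how much rationality can be expected from agents who merely imitate or reinforce what has worked.
For the replicator dynamics of \citet{TJ78}, the answer has two parts.
The first concerns special features that a game may have:
dominated strategies die out and strict equilibria attract.
The second holds in every game and along every interior orbit:
no population has any regret, so time-averaged play approaches the set of coarse correlated equilibria, also called the Hannan set \citep{Han57,HSV09}.

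When payoffs are hit by aggregate shocks, there are three standard models, based respectively on population growth \citep{FH92}, exponential learning \citep{MM10} and imitation of success \citep{MV16}.
The first part of the answer is well understood for all three.
It survives intact under exponential learning, and it holds in a noise-adjusted game in the other two cases \citep{Imh05,HI09,MV16}.
These results, however, say nothing about a game without dominated strategies or strict equilibria.

The obstacle to the second part is that shocks are costly whenever a population is mixed.
For a single population, \citet[Theorem 2.2]{HI09} obtained the Hannan inequalities up to an error proportional to the noise variance and to the average degree of mixing, and they deduced that zero-sum games cannot be positive recurrent.
\citet{EP23} found that noise drives imitation to the boundary in zero-sum games.
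For general finite games, and for more general noise than ours, \citet{CLM25} showed that every player comes close to a pure strategy infinitely often, which leaves open how much time is spent there.
\citet{BM17} do obtain no regret, but they require a learning rate that decreases to zero.
Against an arbitrary environment some such device is needed:
an opponent who keeps a player close to indifference inflicts linear regret on her.

Our main finding is that \emph{players who learn in this way cannot do this to one another}.
For every finite game and every noise level, we show that:
\begin{enumerate}
\item[\emph{a})]
In all three models, play is asymptotically pure.
The expected time spent away from pure profiles up to time $T$ is $O(\sqrt{T\log T})$, and only $O(\log T)$ under imitation.
\item[\emph{b})]
Under exponential learning, and under any other form of regularized learning at a constant rate, the expected regret is $O(\sqrt{T\log T})$ and empirical play converges to the Hannan set (a.s.).
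\item[\emph{c})]
Under imitation, empirical play converges to the set of coarse correlated equilibria for which a change from $\alpha$ to $\beta$ costs $(\sigma_{\alpha}^{2}+\sigma_{\beta}^{2})/2$.
This is the global counterpart of the local stability condition of \citet{MV16}.
\end{enumerate}

The same principle applies to fictitious play \citep{Bro51}.
This process is known to have no regret along histories with infrequent switches \citep{FL95,MSS97}, but in general it may switch at every stage.
Accumulated perturbations or random omissions cure this against an opponent who does not react \citep{DLN13,EKW14,LT18};
against one who does, regret can again be linear \citep{LT18}.
We prove that fictitious play has no regret \emph{in every finite game} if the players revise at the rings of independent Poisson clocks, or if they take turns and their payoffs are noisy.
In zero-sum games, \citet{Kar59} conjectured that the convergence established by \citet{Rob51} occurs at rate $T^{-1/2}$.
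This was disproved by \citet{DP14} for adversarial tie-breaking and by \citet{Wan25} regardless of tie-breaking, and the exponent can be arbitrarily small \citep{ALW26}.
We show that arbitrarily small shocks restore Karlin's rate in expectation:
exactly if the equilibrium is unique, and up to a factor $\sqrt{\log T}$ in general.

All these results come from one accounting argument.
A player's payoff vector does not depend on her own strategy, so the accumulation of payoffs preserves volume and cannot remove the entropy that the noise injects.
Cumulative payoffs grow at most linearly, so their entropy at time $T$ is $O(\log T)$.
Finally, keeping a player near indifference with probability $q$ forces the entropy to grow at a rate of order at least $q^{2}$.
The ingredients have a long history.
Volume preservation was used by \citet{EA83} and \citet{FVLMP20} to rule out mixed asymptotically stable states, and \citet{CP19} found that discrete-time learning expands volume in zero-sum games.
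Entropy estimates for diffusions go back to \citet{Nas58}, and the idea that slow entropy growth makes a random walk forget a single step comes from the entropy method for random walks \citep{KV83,BDKY15}.
Our contribution is to turn these facts into bounds on mixing and regret that hold in every finite game.

\subsection{Paper outline}
Section~\ref{sec:model} sets up the games and the dynamics.
Section~\ref{sec:analysis} contains the entropy estimate and its consequences in continuous time, while Section~\ref{sec:fictitious} treats fictitious play and its regularized variants.
Section~\ref{sec:discussion} examines how far the hypotheses and the rates can be improved.
Some auxiliary inequalities are collected in the appendix.

\subsection{Notational conventions}
We write $\Delta(\mathcal{S})$ for the probability simplex over a finite set $\mathcal{S}$, and we identify $\alpha\in\mathcal{S}$ with the vertex $e_{\alpha}$.
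If a random vector $Y$ has density $p$, its entropy is $H(Y)=-\int p\log p$ and its Fisher information is $I(Y)=\int\norm{\nabla p}_{2}^{2}/p$.
Lebesgue measure is denoted by $\vol$.
Initial conditions are deterministic unless stated otherwise.
Constants denoted by $C$ or hidden in $O(\cdot)$ may change from line to line and may depend on the data of the model, but never on time.


\section{The model}
\label{sec:model}

We first recall the notion of regret, and then describe the dynamics in terms of the players' cumulative payoffs.

\subsection{Finite games and regret}
There are $N\geq2$ players.
Player $k$ has a set $\act_{k}$ of $n_{k}$ pure strategies and a payoff function $u_{k}\colon\act\to[-1,1]$, where $\act=\prod_{k}\act_{k}$.
We put $d=\sum_{k}n_{k}$, $\strat_{k}=\Delta(\act_{k})$ and $\strat=\prod_{k}\strat_{k}$, and we extend $u_{k}$ multilinearly to $\strat$.
A point $x_{k}\in\strat_{k}$ may be read as a mixed strategy, or as the state of a population from which the $k$-th player is drawn.
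The payoff vector $v_{k}(x)$ has components $v_{k\alpha}(x)=u_{k}(\alpha;x_{-k})$, so $u_{k}(x)=\pair{v_{k}(x)}{x_{k}}$.
The property that drives our analysis is that \emph{$v_{k}(x)$ does not depend on $x_{k}$}.

The \emph{regret} of player $k$ and the \emph{empirical distribution} $\mu_{T}\in\Delta(\act)$ along a trajectory $X(t)$ are
\begin{equation}
\reg_{k}(T)=\max_{\alpha\in\act_{k}}\int_{0}^{T}[v_{k\alpha}(X)-u_{k}(X)]\,dt,
\qquad
\mu_{T}(a)=\frac1T\int_{0}^{T}\prod_{k}X_{ka_{k}}\,dt.
\end{equation}
In discrete time, the integrals are replaced by sums over $t=0,\dotsc,T-1$.
In both cases $\reg_{k}(T)=Tg_{k}(\mu_{T})$, where
\begin{equation}
g_{k}(\mu)=\max_{\alpha\in\act_{k}}\sum_{a\in\act}\mu(a)\,[u_{k}(\alpha;a_{-k})-u_{k}(a)].
\end{equation}
A distribution $\mu$ is a \emph{coarse correlated equilibrium} if $g_{k}(\mu)\leq0$ for all $k$.
We will obtain convergence to the smaller \emph{exact Hannan set}
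\begin{equation}
\hannan=\{\mu\in\Delta(\act): g_{k}(\mu)=0\text{ for all }k\},
\end{equation}
which still contains all Nash equilibria.
By compactness, the distance from $\mu_{T}$ to $\hannan$ tends to $0$ whenever $\abs{\reg_{k}(T)}=o(T)$ for all $k$; we then write $\mu_{T}\to\hannan$.

In a two-player zero-sum game, the \emph{duality gap} $\gap(x)=\max_{\alpha}v_{1\alpha}(x)+\max_{\beta}v_{2\beta}(x)$ is nonnegative and vanishes exactly at the Nash equilibria.
If $\bar X(T)$ is the time average of $X$, then
\begin{equation}
\label{eq:gap}
T\gap(\bar X(T))=\reg_{1}(T)+\reg_{2}(T).
\end{equation}

\subsection{Choice maps}
Each player keeps a vector of scores $y_{k}\in\R^{\act_{k}}$ and plays a maximizer $Q_{k}(y_{k})$ in the problem
\begin{equation}
f_{k}(y_{k})=\max_{x_{k}\in\strat_{k}}\{\pair{y_{k}}{x_{k}}-h_{k}(x_{k})\}.
\end{equation}
We allow two kinds of \emph{choice maps} $Q_{k}$.
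In a \emph{regularized} choice map, $h_{k}$ is continuous and strongly convex; then $Q_{k}=\nabla f_{k}$ is Lipschitz.
The main example is the logit map $Q_{k\alpha}(y_{k})=e^{y_{k\alpha}}/\sum_{\beta}e^{y_{k\beta}}$, obtained from $h_{k}(x_{k})=\sum_{\alpha}x_{k\alpha}\log x_{k\alpha}$.%
\footnote{A constant learning rate $\eta$ amounts to replacing $h_{k}$ by $h_{k}/\eta$, so it needs no separate notation.}
In the \emph{best reply} map, $h_{k}=0$ and $Q_{k}(y_{k})$ is the first pure strategy with maximal score in some fixed order.

In both cases $f_{k}$ is convex and $Q_{k}(y_{k})$ is a subgradient of $f_{k}$ at $y_{k}$, so
\begin{equation}
\label{eq:convex}
0\leq f_{k}(y_{k}+w)-f_{k}(y_{k})-\pair{w}{Q_{k}(y_{k})}\leq\pair{w}{Q_{k}(y_{k}+w)-Q_{k}(y_{k})}.
\end{equation}
Also, $f_{k}(y_{k})-\max_{\alpha}y_{k\alpha}$ lies between $-\max h_{k}$ and $-\min h_{k}$.
Given initial scores $Y_{k}(0)$, it follows that
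\begin{equation}
\label{eq:softmax}
\bigl\lvert f_{k}(Y_{k}(0)+w)-f_{k}(Y_{k}(0))-\max\nolimits_{\alpha}w_{\alpha}\bigr\rvert\leq\Omega_{k}
\quad\text{for all }w,
\end{equation}
where $\Omega_{k}=\max h_{k}-\min h_{k}+\max_{\alpha}Y_{k\alpha}(0)-\min_{\alpha}Y_{k\alpha}(0)$.

\subsection{Learning with payoff shocks}
If the scores accumulate payoffs that are perturbed by white noise, we obtain the stochastic learning dynamics \citep{BM17}:
\begin{equation}
\label{eq:SL}
\tag{SL}
dY_{k\alpha}=v_{k\alpha}(X)\,dt+\sigma_{k\alpha}(X)\,dW_{k\alpha},
\qquad
X_{k}=Q_{k}(Y_{k}).
\end{equation}
Here the $Q_{k}$ are regularized and the $W_{k\alpha}$ are independent Wiener processes.
We assume throughout that $\sigma_{k\alpha}$ is smooth, that it does not depend on $x_{k}$, and that $0<\smin\leq\sigma_{k\alpha}\leq\smax$.
The coefficients of \eqref{eq:SL} are then bounded and Lipschitz in $Y$, so there is a unique global strong solution.

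\begin{remark}
Besides constant intensities, this assumption covers the case where each entry $u_{k}(a)$ of the payoff table receives an independent shock of intensity $s_{k}(a)>0$.
Indeed, that model has the same law as \eqref{eq:SL} with $\sigma_{k\alpha}^{2}(x)=\sum_{a_{-k}}s_{k}^{2}(\alpha;a_{-k})\prod_{\ell\neq k}x_{\ell a_{\ell}}^{2}$.
\end{remark}

\subsection{Stochastic replicator models}
\label{sec:replicator}
Let every $Q_{k}$ be the logit map and let $dY_{k\alpha}=b_{k\alpha}\,dt+\sigma_{k\alpha}\,dW_{k\alpha}$.
The three models of the introduction correspond to the drifts
\begin{align}
b_{k\alpha}&=v_{k\alpha},\label{eq:EL}\tag{EL}\\
b_{k\alpha}&=v_{k\alpha}-\tfrac12\sigma_{k\alpha}^{2},\label{eq:AS}\tag{AS}\\
b_{k\alpha}&=v_{k\alpha}-\tfrac12(1-2X_{k\alpha})\,\sigma_{k\alpha}^{2}.\label{eq:IM}\tag{IM}
\end{align}
The first is exponential learning.
The second is the aggregate shocks model of \citet{FH92}, where $e^{Y_{k\alpha}}$ is the size of a subpopulation.
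The third is the logarithmic form of the imitation dynamics of \citet{MV16}, namely
\begin{equation}
\label{eq:SRD}
dX_{k\alpha}=X_{k\alpha}[v_{k\alpha}-u_{k}]\,dt
+X_{k\alpha}\Bigl[\sigma_{k\alpha}\,dW_{k\alpha}-\sum\nolimits_{\beta}X_{k\beta}\sigma_{k\beta}\,dW_{k\beta}\Bigr].
\end{equation}
In each case, It\^o's formula gives an equation for $X$ whose coefficients are smooth on all of $\strat$, so $X$ extends to a Feller process on $\strat$.
The relative interior of each face is invariant, and the dynamics there are those of the corresponding restricted game.

Two examples with constant intensities indicate what can be hoped for.
If all payoffs vanish, the score differences under \eqref{eq:EL} are Brownian motions, so a population with two strategies is mixed for a time of order $\sqrt{T}$.
On the other hand, suppose that a population plays \emph{against itself} with $v_{1}(x)=x_{2}$ and $v_{2}(x)=x_{1}$.
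Under \eqref{eq:EL}, the difference $Z=Y_{1}-Y_{2}$ has drift $-\tanh(Z/2)$, so it is positive recurrent with a symmetric stationary density.
Each strategy then earns $1/2$ on average, whereas the population earns the average of $2X_{1}X_{2}$, which is strictly less.
The population is thus mixed for a positive fraction of the time, and its regret grows linearly.
We will see that no network of opponents can reproduce this feedback.


\section{Long-run analysis in continuous time}
\label{sec:analysis}

We first bound the entropy that the scores can absorb, and then draw the consequences for mixing and for regret.

\subsection{The entropy budget}
Consider a diffusion $Y$ in $\R^{m}$ with generator $\sum_{i}b_{i}\pd_{i}+\frac12\sum_{i,j}a_{ij}\pd_{i}\pd_{j}$.
Assume that $b$ and the symmetric matrix $a$ are smooth and bounded together with all their derivatives, and that
\begin{equation}
\label{eq:structure}
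a\succeq\smin^{2}\mathrm{Id},
\qquad
\sum\nolimits_{j}\pd_{j}a_{ij}=0\ \text{ for all }i,
\qquad
\dive b\geq0.
\end{equation}
By uniform ellipticity, $Y(t)$ has a smooth density $p_{t}$ for $t>0$, and $p_{t}$ and its derivatives obey Gaussian upper bounds, locally uniformly in $t>0$ \citep[Chap.~9]{Fri64}.
Let
\begin{equation}
I_{a}(t)=\int\frac{\pair{a\nabla p_{t}}{\nabla p_{t}}}{p_{t}},
\qquad
L_{B}(T)=\log\frac{BT+\smax\sqrt{T}}{\smin}.
\end{equation}

\begin{proposition}
\label{prop:budget}
Under the above assumptions:
\begin{enumerate}
\item
If $\abs{b_{i}}\leq B$ and $a_{ii}\leq\smax^{2}$ for all $i$, then, for all $T\geq1$,
\begin{equation}
\label{eq:budget}
\int_{1}^{T}\Bigl(\ex[\dive b(Y(t))]+\tfrac12I_{a}(t)\Bigr)\,dt\leq mL_{B}(T).
\end{equation}
\item
For every compact $K$, we have $\prob(Y(t)\in K)\leq C\vol(K)^{1/2}\,t^{-m/4}$, where $C$ depends only on $m$ and $\smin$.
\end{enumerate}
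\end{proposition}

\begin{proof}
By \eqref{eq:structure}, the Fokker--Planck equation takes the divergence form
\[
\pd_{t}p=\tfrac12\dive(a\nabla p)-\dive(bp).
\]

\emph{Part 1.}
For $\delta>0$, let $\Phi_{\delta}(p)=\int_{0}^{p}[1+\log(q+\delta)]\,dq$ and $\Psi_{\delta}(p)=\int_{0}^{p}q/(q+\delta)\,dq$.
The Gaussian bounds allow us to integrate by parts, which gives
\[
-\frac{d}{dt}\int\Phi_{\delta}(p_{t})
=\frac12\int\frac{\pair{a\nabla p_{t}}{\nabla p_{t}}}{p_{t}+\delta}+\int\Psi_{\delta}(p_{t})\dive b.
\]
As $\delta\downarrow0$, we have $\Phi_{\delta}(p)\downarrow p\log p$ and $\Psi_{\delta}(p)\uparrow p$.
Integrating in time and using monotone convergence, we get, for $0<s<T$,
\begin{equation}
\label{eq:production}
H(Y(T))-H(Y(s))=\int_{s}^{T}\Bigl(\ex[\dive b(Y(t))]+\tfrac12I_{a}(t)\Bigr)\,dt.
\end{equation}
Put $P(t)=\exp(2H(Y(t))/m)$.
By \eqref{eq:production} and Stam's inequality \eqref{eq:Stam},
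\[
P'(t)\geq\smin^{2}P(t)I(Y(t))/m\geq2\pi e\smin^{2}
\quad\text{for almost all }t>0.
\]
Hence $H(Y(1))\geq\frac m2\log(2\pi e\smin^{2})$.
On the other hand, $Y_{i}(T)-Y_{i}(0)$ has $L^{2}$ norm at most $BT+\smax\sqrt{T}$, so \eqref{eq:maxent} gives
\[
H(Y(T))\leq\tfrac m2\log\bigl(2\pi e(BT+\smax\sqrt{T})^{2}\bigr).
\]
Substituting both bounds in \eqref{eq:production} with $s=1$ proves \eqref{eq:budget}.

\emph{Part 2.}
This is the argument of \citet{Nas58}.
By \eqref{eq:structure} and \eqref{eq:Nash},
\[
\frac{d}{dt}\int p_{t}^{2}
=-\int\pair{a\nabla p_{t}}{\nabla p_{t}}-\int p_{t}^{2}\dive b
\leq-c_{m}\smin^{2}\Bigl(\int p_{t}^{2}\Bigr)^{1+2/m}.
\]
Therefore $\int p_{t}^{2}\leq Ct^{-m/2}$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

To apply this to the scores, suppose that the choice maps are smooth with bounded derivatives of all orders, as the logit map is, and let
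\begin{equation}
\Gamma_{k}(y)=\sum\nolimits_{\alpha}\sigma_{k\alpha}^{2}(Q(y))\,\frac{\pd Q_{k\alpha}}{\pd y_{k\alpha}}(y_{k})\geq0.
\end{equation}
Here $m=d$ and $a=\diag(\sigma_{k\alpha}^{2})$.
Neither $v_{k\alpha}$ nor $\sigma_{k\alpha}$ depends on $y_{k}$, so \eqref{eq:structure} holds in all our models, with
\begin{equation}
\label{eq:div}
\dive b=0\ \text{ for \eqref{eq:SL}, \eqref{eq:EL} and \eqref{eq:AS}},
\qquad
\dive b=\sum\nolimits_{k}\Gamma_{k}\ \text{ for \eqref{eq:IM}}.
\end{equation}
We may take $B=1$ for \eqref{eq:SL} and $B=1+\smax^{2}/2$ for the replicator models.
Integrating by parts in $y_{k\alpha}$, and then using the Cauchy--Schwarz inequality and $\norm{Q_{k}}_{2}\leq1$, we obtain
\begin{equation}
\label{eq:parts}
\ex[\Gamma_{k}(Y(t))]=-\sum\nolimits_{\alpha}\int\sigma_{k\alpha}^{2}Q_{k\alpha}\frac{\pd p_{t}}{\pd y_{k\alpha}}\leq\smax\sqrt{I_{a}(t)}.
\end{equation}
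The Cauchy--Schwarz inequality in time and \eqref{eq:budget} now yield our basic estimate:
\begin{equation}
\label{eq:basic}
\ex\int_{1}^{T}\Gamma_{k}(Y(t))\,dt\leq\smax\sqrt{2d\,T L_{B}(T)}.
\end{equation}

\subsection{Purification of play}
We measure how mixed a state is by
\[
\phi(x)=\sum\nolimits_{k}\sum\nolimits_{\alpha}x_{k\alpha}(1-x_{k\alpha})\geq\sum\nolimits_{k}\bigl(1-\max\nolimits_{\alpha}x_{k\alpha}\bigr),
\]
which vanishes exactly at the pure profiles.%
\footnote{We use the word ``purification'' in this literal sense, which is unrelated to Harsanyi's.}

\begin{theorem}
\label{thm:pure}
In every finite game, the following hold:
\begin{enumerate}
\item
Under each of \eqref{eq:EL}, \eqref{eq:AS} and \eqref{eq:IM}, we have $\ex[\phi(X(t))]\to0$ as $t\to\infty$, uniformly in $X(0)\in\strat$.
\item
Under \eqref{eq:EL} and \eqref{eq:AS}, we have $\ex\int_{0}^{T}\phi(X(t))\,dt=O(\sqrt{T\log T})$.
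\item
Under \eqref{eq:IM}, we have $\ex\int_{0}^{T}\phi(X(t))\,dt=O(\log T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The game need not have a pure equilibrium, and $X(t)$ need not converge.
Play may move from one pure profile to another forever, but it is less and less likely to be observed in transit.
In particular, every stationary distribution of these dynamics is carried by the pure profiles.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
\emph{Part 1.}
Let $F$ be the relative interior of a face of $\strat$ of dimension $m\geq1$, and restrict the game to the strategies present in $F$.
Fix one such strategy $\beta_{k}$ for each $k$.
The $m$ differences $Z_{k\alpha}=Y_{k\alpha}-Y_{k\beta_{k}}$, $\alpha\neq\beta_{k}$, are global coordinates on $F$, and they form a diffusion in $\R^{m}$.
Its covariance matrix is block diagonal, and the $k$-th block $\diag(\sigma_{k\alpha}^{2})+\sigma_{k\beta_{k}}^{2}\one\one^{\top}$ dominates $\smin^{2}\mathrm{Id}$ and does not depend on $z_{k}$.
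Moreover, $b$ is unchanged when a constant is added to all the scores of one player, so the drift of $Z$ has the same divergence as $b$.
Thus \eqref{eq:structure} holds, and Proposition~\ref{prop:budget} gives
\begin{equation}
\label{eq:face}
\sup\nolimits_{x\in\strat}\prob(X(t)\in K\mid X(0)=x)\to0
\quad\text{for every compact }K\subseteq F.
\end{equation}
Initial states outside $F$ are included because they never reach $F$.

If the claim fails, there are initial states $x^{n}$ and times $t_{n}\to\infty$ for which $\ex[\phi(X(t_{n}))]\geq c>0$.
By a diagonal argument, we may assume that the law of $X(t_{n}-j)$ started from $x^{n}$ converges weakly to some $\nu_{j}$ for each integer $j\geq0$.
By the Feller property, $\nu_{0}$ is the law at time $j$ of the process started from $\nu_{j}$.
Letting $j\to\infty$ in \eqref{eq:face} gives $\nu_{0}(K)=0$ for all $F$ and $K$ as above.
Hence $\nu_{0}$ is carried by the vertices of $\strat$, which contradicts $\int\phi\,d\nu_{0}\geq c$.

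\emph{Parts 2 and 3.}
After passing to a restricted game, we may assume that $X(0)$ is interior.
The logit map has $\pd Q_{k\alpha}/\pd y_{k\alpha}=Q_{k\alpha}(1-Q_{k\alpha})$, so $\smin^{2}\phi(X)\leq\sum_{k}\Gamma_{k}(Y)$.
Part 2 then follows from \eqref{eq:basic}.
Under \eqref{eq:IM}, we combine \eqref{eq:div} with \eqref{eq:budget} to get $\smin^{2}\,\ex\int_{1}^{T}\phi(X(t))\,dt\leq d\,L_{B}(T)$.
\end{proof}

\subsection{Regret and coarse correlated equilibria}
We now come to our main result in continuous time.

\begin{theorem}
\label{thm:regret}
Let $X(t)$ follow \eqref{eq:SL} in an arbitrary finite game, with arbitrary regularized choice maps.
Then, for every player $k$ and all $T\geq1$,
\begin{equation}
\label{eq:regret}
\ex\abs{\reg_{k}(T)}\leq\Omega_{k}+2+\smax\sqrt{d\,T}\,\Bigl(3+\sqrt{L_{1}(T)}\Bigr).
\end{equation}
Moreover, $\abs{\reg_{k}(T)}=O(\sqrt{T}\log^{2}T)$ and $\mu_{T}\to\hannan$ \textup(a.s.\textup).
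\end{theorem}

\begin{remark}
The Lipschitz constants of the choice maps do not appear in \eqref{eq:regret}.
The bound therefore does not deteriorate when learning rates are large, and the players need not coordinate their rates or their regularizers.
For comparison, bounding the It\^o correction by its supremum gives a term of order $\eta\smax^{2}T$ at learning rate $\eta$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Define
\[
\Theta_{k}(T)=f_{k}(Y_{k}(T))-f_{k}(Y_{k}(0))-\int_{0}^{T}\pair{dY_{k}}{X_{k}}.
\]
We claim that $\Theta_{k}$ is nondecreasing and that, for $T\geq1$,
\begin{equation}
\label{eq:Theta}
\ex[\Theta_{k}(T)]\leq2+\smax\sqrt{n_{k}}+\smax\sqrt{d\,TL_{1}(T)/2}.
\end{equation}

Suppose first that the choice maps are smooth with bounded derivatives.
It\^o's formula gives $\Theta_{k}(T)=\frac12\int_{0}^{T}\Gamma_{k}(Y(t))\,dt$, which is nondecreasing.
Since $\nabla f_{k}$ takes values in the simplex, $f_{k}$ is $1$-Lipschitz for the supremum norm, so
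\[
\ex[\Theta_{k}(1)]\leq\ex\norm{Y_{k}(1)-Y_{k}(0)}_{\infty}+1\leq2+\smax\sqrt{n_{k}}.
\]
Together with \eqref{eq:basic}, this proves \eqref{eq:Theta}.

Apart from smoothness, we have only used that each $f_{\ell}$ is convex with gradient in $\strat_{\ell}$.
In the general case, convolve each $f_{\ell}$ with a smooth probability density supported in a ball of radius $\eps$.
This preserves both properties.
The resulting maps $Q_{\ell}^{\eps}$ are smooth with bounded derivatives, have a common Lipschitz constant, and converge uniformly to $Q_{\ell}$.
By Gronwall's lemma, the corresponding solutions satisfy $\ex\sup_{t\leq T}\norm{Y^{\eps}(t)-Y(t)}_{2}^{2}\to0$.
Hence $\Theta_{k}^{\eps}(T)\to\Theta_{k}(T)$ in $L^{2}$ for each $T$, and the claim follows because $\Theta_{k}$ is continuous.

Now introduce the martingales
\begin{equation}
\label{eq:mart}
M_{k\alpha}(T)=\sum\nolimits_{\beta}\int_{0}^{T}(\delta_{\alpha\beta}-X_{k\beta})\,\sigma_{k\beta}\,dW_{k\beta},
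\end{equation}
whose quadratic variation is at most $2\smax^{2}T$.
Taking $w=Y_{k}(T)-Y_{k}(0)$ in \eqref{eq:softmax}, we find
\[
\Bigl\lvert\Theta_{k}(T)-\max_{\alpha}\Bigl\{\int_{0}^{T}[v_{k\alpha}(X)-u_{k}(X)]\,dt+M_{k\alpha}(T)\Bigr\}\Bigr\rvert\leq\Omega_{k},
\]
and therefore
\begin{equation}
\label{eq:pathwise}
\abs{\reg_{k}(T)}\leq\Omega_{k}+\Theta_{k}(T)+\max\nolimits_{\alpha}\abs{M_{k\alpha}(T)}.
\end{equation}
By Lemma~\ref{lem:growth}, the last term has mean at most $2\smax\sqrt{T\log(2n_{k})}\leq2\smax\sqrt{d\,T}$.
With \eqref{eq:Theta}, this gives \eqref{eq:regret}.
The almost sure bound follows by applying the same lemma to the last two terms of \eqref{eq:pathwise}.
\end{proof}

We can now locate the time averages of all three replicator models.
For constant intensities, define the \emph{switching cost} $c_{k}(\alpha,\beta)=\frac12(\sigma_{k\alpha}^{2}+\sigma_{k\beta}^{2})$ for $\alpha\neq\beta$, put $c_{k}(\alpha,\alpha)=0$, and let
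\[
g_{k}^{\sigma}(\mu)=\max_{\alpha\in\act_{k}}\sum_{a\in\act}\mu(a)\,[u_{k}(\alpha;a_{-k})-u_{k}(a)-c_{k}(\alpha,a_{k})].
\]

\begin{theorem}
\label{thm:replicator}
Suppose that the intensities $\sigma_{k\alpha}$ are constant and that $X(0)$ is interior.
Then, in every finite game, $\mu_{T}$ converges \textup(a.s.\textup) to:
\begin{enumerate}
\item the exact Hannan set $\hannan$, under \eqref{eq:EL};
\item the exact Hannan set of the game with payoffs $u_{k}(a)-\frac12\sigma_{ka_{k}}^{2}$, under \eqref{eq:AS};
\item the set $\hannan^{\sigma}=\{\mu: g_{k}^{\sigma}(\mu)=0\text{ for all }k\}$, under \eqref{eq:IM}.
\end{enumerate}
\end{theorem}

\begin{remark}
A pure profile $a$ belongs to $\hannan^{\sigma}$ exactly when no deviation $\alpha$ gains more than $\frac12(\sigma_{k\alpha}^{2}+\sigma_{ka_{k}}^{2})$.
These profiles are the pure equilibria of the noise-adjusted game of \citet{MV16}, who showed that the strict ones are stochastically asymptotically stable.
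By Part 3, the same margin governs every interior trajectory, whether it converges or not.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:replicator}]
Part 1 is a special case of Theorem~\ref{thm:regret}.
So is Part 2, after a linear change of time that brings the modified payoffs into $[-1,1]$.

For Part 3, It\^o's formula applied to \eqref{eq:SRD} gives
\[
d\log X_{k\alpha}=\Bigl[v_{k\alpha}-u_{k}-\tfrac12\sum\nolimits_{\beta}\sigma_{k\beta}^{2}(\delta_{\alpha\beta}-X_{k\beta})^{2}\Bigr]dt+dM_{k\alpha},
\]
with $M_{k\alpha}$ as in \eqref{eq:mart}.
Expanding the squares shows that
\[
\tfrac12\sum\nolimits_{\beta}\sigma_{k\beta}^{2}(\delta_{\alpha\beta}-X_{k\beta})^{2}
=\sum\nolimits_{\beta}X_{k\beta}\,c_{k}(\alpha,\beta)-\tfrac12\sum\nolimits_{\beta}\sigma_{k\beta}^{2}X_{k\beta}(1-X_{k\beta}).
\]
We integrate and maximize over $\alpha$.
Since $-\log n_{k}\leq\max_{\alpha}\log X_{k\alpha}(T)\leq0$, we obtain
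\[
T\abs{g_{k}^{\sigma}(\mu_{T})}\leq C+\tfrac12\smax^{2}\int_{0}^{T}\phi(X(t))\,dt+\max\nolimits_{\alpha}\abs{M_{k\alpha}(T)}.
\]
The right-hand side is $o(T)$ (a.s.) by Theorem~\ref{thm:pure} and Lemma~\ref{lem:growth}.
\end{proof}


\section{The effect of noise on fictitious play}
\label{sec:fictitious}

We now pass to discrete time and allow both kinds of choice maps.
A revision by player $k$ is described by the map $S_{k}\colon\R^{d}\to\R^{d}$ that adds $v_{k}(Q(y))$ to $y_{k}$ and leaves $y_{-k}$ unchanged.
The added vector depends only on $y_{-k}$.
Hence $S_{k}$ is a Borel bijection, whose inverse subtracts the same vector, and it preserves volume by Fubini's theorem.
No continuity is needed for this.

\subsection{Random revision times}
The usual assumption in evolutionary models is that revisions are triggered by independent Poisson clocks.
If the clocks have the same rate and time is counted in rings, this gives the process
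\begin{equation}
\label{eq:RR}
\tag{RR}
Y(t+1)=S_{K_{t}}(Y(t)),\qquad X(t)=Q(Y(t)),
\end{equation}
where $K_{0},K_{1},\dotsc$ are independent and uniform on $\{1,\dotsc,N\}$.
With best reply maps, \eqref{eq:RR} is fictitious play:
when her clock rings, a player records the current profile of her opponents and adopts a best reply to the empirical distribution of her records.
Her regret is still computed over all dates.
Payoffs are not perturbed here, because the timing alone supplies enough noise.

\begin{theorem}
\label{thm:clocks}
Consider \eqref{eq:RR} in an arbitrary finite game, in either of the following cases:
\begin{enumerate}
\item[\textup{(a)}]
All players use best reply maps and $Y(0)$ is arbitrary.
We then put $\budget(T)=D\log(T+1)$, where $D=\sum_{k}\prod_{\ell\neq k}n_{\ell}$.
\item[\textup{(b)}]
The choice maps are arbitrary and $Y(0)$ is uniform on $[0,1]^{d}$, independently of the clocks.
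We then put $\budget(T)=d\log(2T+1)$.
\end{enumerate}
Then, for every player $k$ and all $T\geq1$,
\begin{equation}
\label{eq:clocks}
\ex\abs{\reg_{k}(T)}\leq N\,\ex[\Omega_{k}]+2+\sqrt{2NT\budget(T)}+N\sqrt{2T\log(2n_{k})}.
\end{equation}
Moreover, $\abs{\reg_{k}(T)}=O(\sqrt{T}\log^{2}T)$ and $\mu_{T}\to\hannan$ \textup(a.s.\textup).
In case \textup{(a)}, the expected number of strategy switches before time $T$ is $O(\sqrt{T\log T})$.
\end{theorem}

\begin{remark}
Infrequent switching is a hypothesis in the consistency results of \citet{FL95} and \citet{MSS97}.
With random revision times it holds automatically.
For two players we have $D=d$, so fictitious play started from $Y(0)=0$ has expected regret $O(\sqrt{d\,T\log T})$ with an absolute constant in every bimatrix game.
In case (b), the bound is also polynomial in the number of players.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:clocks}]
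The idea is that the scores reveal very little about who revised last.
A player therefore cannot be much better off just after her own revision than at a typical date.

\emph{Step 1: entropy.}
In case (b), densities and entropies refer to Lebesgue measure.
In case (a), they refer to counting measure on the countable set $\prod_{k}(Y_{k}(0)+\Lambda_{k})$, where $\Lambda_{k}$ is the additive group generated by the vectors $v_{k}(a)$, $a\in\act$.
In both cases each $S_{k}$ is a measure-preserving bijection, so $H(S_{k}Y(t))=H(Y(t))$.
All densities are bounded by $1$ and supported on sets of finite measure, so all entropies are finite.

We have $H(Y(0))=0$ and $H(Y(T))\leq\budget(T)$.
Indeed, in case (b), $Y(T)$ lies in a cube of side $2T+1$.
In case (a), it is determined by the number of times that each player has recorded each opposing profile, so it takes at most $(T+1)^{D}$ values.

Let $\rho_{t}$ be the law of $Y(t)$ and let $\rho_{t,k}$ be the law of $S_{k}Y(t)$.
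Since $\rho_{t+1}=\frac1N\sum_{k}\rho_{t,k}$, we have
\begin{equation}
\label{eq:JS}
\Delta_{t+1}:=H(Y(t+1))-H(Y(t))=\frac1N\sum\nolimits_{k}\dkl(\rho_{t,k}\,\|\,\rho_{t+1}).
\end{equation}

\emph{Step 2: the gain from revising.}
Let $U_{k}=u_{k}\circ Q$ and, writing $v_{k}=v_{k}(X(t))$, let
\[
G_{k}(t)=U_{k}(S_{k}Y(t))-U_{k}(Y(t))=\pair{v_{k}}{Q_{k}(Y_{k}(t)+v_{k})-Q_{k}(Y_{k}(t))}.
\]
This is nonnegative by \eqref{eq:convex}.
As $\abs{U_{k}}\leq1$, Pinsker's inequality and \eqref{eq:JS} give
\[
\ex[U_{k}(S_{k}Y(t))]\leq\ex[U_{k}(Y(t+1))]+\sqrt{2N\Delta_{t+1}}.
\]
We subtract $\ex[U_{k}(Y(t))]$ and sum over $t$.
The payoff terms telescope, so the Cauchy--Schwarz inequality yields
\begin{equation}
\label{eq:gain}
\sum\nolimits_{t<T}\ex[G_{k}(t)]\leq2+\sqrt{2NT\budget(T)}.
\end{equation}

\emph{Step 3: regret.}
Put $\theta_{t}=\one\{K_{t}=k\}$ and $r_{\alpha}(t)=v_{k\alpha}(X(t))-u_{k}(X(t))$.
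By \eqref{eq:convex},
\[
0\leq f_{k}(Y_{k}(t+1))-f_{k}(Y_{k}(t))-\theta_{t}u_{k}(X(t))\leq\theta_{t}G_{k}(t).
\]
Summing and using \eqref{eq:softmax}, we get $\abs{\max_{\alpha}\sum_{t<T}\theta_{t}r_{\alpha}(t)}\leq\Omega_{k}+\sum_{t<T}\theta_{t}G_{k}(t)$.
Consequently,
\[
\abs{\reg_{k}(T)}\leq N\Omega_{k}+N\sum_{t<T}\theta_{t}G_{k}(t)+N\max_{\alpha}\Bigl\lvert\sum_{t<T}(\theta_{t}-1/N)\,r_{\alpha}(t)\Bigr\rvert.
\]
The middle term is nondecreasing in $T$, and its mean is bounded by \eqref{eq:gain} because $\theta_{t}$ is independent of $Y(t)$.
The sums in the last term are martingales whose increments lie, conditionally on the past, in intervals of length at most $2$.
Lemma~\ref{lem:growth} now gives \eqref{eq:clocks} and the almost sure bound.

\emph{Step 4: switches.}
Suppose that player $k$ switches from $\alpha$ to $\beta$ at date $t$ in case (a).
Then $G_{k}(t)=v_{k\beta}(X(t))-v_{k\alpha}(X(t))$.
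If this were $0$, the two strategies would be tied for the maximal score both before and after the revision, which the fixed tie-breaking order excludes.
Thus $G_{k}(t)$ is at least the smallest positive difference between two payoffs of player $k$, and the last claim follows from \eqref{eq:gain}.
\end{proof}

\subsection{Fixed revision times with payoff shocks}
Finally, let the timing be deterministic and the payoffs noisy:
\begin{equation}
\label{eq:NP}
\tag{NP}
Y_{k}(t+1)=Y_{k}(t)+v_{k}(X^{k}(t))+\sigma\xi_{k}(t),\qquad X(t)=Q(Y(t)).
\end{equation}
Here $\sigma>0$, and the $\xi_{k}(t)$ are independent standard Gaussian vectors in $\R^{\act_{k}}$.
Play is \emph{simultaneous} if $X^{k}(t)=X(t)$, and \emph{alternating} if
\[
X^{k}(t)=(X_{1}(t+1),\dotsc,X_{k-1}(t+1),X_{k}(t),\dotsc,X_{N}(t)).
\]
With best reply maps and $\sigma=0$, these are the two classical forms of fictitious play.
Regret and duality gap always refer to the unperturbed game.

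\begin{theorem}
\label{thm:Karlin}
Consider \eqref{eq:NP} with arbitrary choice maps and any $\sigma>0$.
\begin{enumerate}
\item
Suppose that play is alternating and the game is arbitrary, or that play is simultaneous and the game is two-player zero-sum.
Then $\ex\abs{\reg_{k}(T)}=O(\sqrt{T\log T})$ for all $k$, and $\mu_{T}\to\hannan$ \textup(a.s.\textup).
\item
Suppose that play is simultaneous and the game is two-player zero-sum with a unique equilibrium.
Then $\ex\abs{\reg_{k}(T)}=O(\sqrt{T})$ for $k=1,2$, and so
\[
\ex[\gap(\bar X(T))]=O(T^{-1/2}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Zero-sum games with a unique equilibrium form an open and dense set \citep{BKS50}.
For best reply maps, Part 2 gives Karlin's rate.
For regularized maps, it gives $O(\sqrt{T})$ regret at any constant step size.
\citet{BP19} proved such a bound without noise for gradient descent in $2\times2$ games, and they expected it to extend to larger games and other regularizers.
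\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Karlin}]
\emph{Step 1: volume.}
In a zero-sum game, $v(x)=Jx$ for a skew-symmetric matrix $J$.
We claim that the simultaneous update $F(y)=y+JQ(y)$ satisfies $\vol(F^{-1}(E))\leq\vol(E)$ for every Borel set $E$.

To see that $F$ is injective, suppose that $F(y)=F(y')$ and put $x=Q(y)$, $x'=Q(y')$.
Then $y-y'=-J(x-x')$, so $\pair{y-y'}{x-x'}=0$.
This inner product is the sum of two nonnegative numbers: the suboptimality of $x'$ in the problems defining $Q(y)$, and that of $x$ in the problems defining $Q(y')$.
Both vanish, so $x_{k}$ and $x_{k}'$ are both optimal at $y_{k}$ and at $y_{k}'$.
Strong convexity, or the fixed tie-breaking order, gives $x=x'$, and hence $y=y'$.

Next, split $\R^{d}$ into finitely many Borel sets on which the best reply maps, if any, are constant.
On each of them, $Q$ agrees with the Lipschitz gradient of a convex function on $\R^{d}$.
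The Hessian $R$ of that function exists and is positive semidefinite almost everywhere, and
\[
\det(\mathrm{Id}+JR)=\det(\mathrm{Id}+R^{1/2}JR^{1/2})\geq1
\]
because $R^{1/2}JR^{1/2}$ is skew-symmetric.
Since $F$ is injective, the claim follows from the area formula.

\emph{Step 2: entropy.}
Conditionally on the preceding blocks, each block $Y_{k}(1)$ is Gaussian with covariance $\sigma^{2}\mathrm{Id}$.
Thus $Y(1)$ has a bounded density and $H(Y(1))=\frac d2\log(2\pi e\sigma^{2})$.
A simultaneous round applies $F$ and then adds noise to each block in turn.
An alternating round applies $S_{1}$, adds noise to block $1$, applies $S_{2}$, and so on.
By Lemma~\ref{lem:entropy}, none of these operations decreases entropy.
Block $k$ does not change during the rest of the round once it has received its noise, so the same lemma gives
\begin{equation}
\label{eq:Fisher}
\tfrac12\sigma^{2}I(Y_{k}(t))\leq\Delta_{t}:=H(Y(t))-H(Y(t-1))\quad\text{for }t\geq2.
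\end{equation}
Each coordinate of $Y(T)-Y(0)$ has $L^{2}$ norm at most $T+\sigma\sqrt{T}$, so \eqref{eq:maxent} yields
\begin{equation}
\label{eq:total}
\sum\nolimits_{t=2}^{T}\Delta_{t}\leq d\log(T/\sigma+\sqrt{T}).
\end{equation}

\emph{Step 3: proof of Part 1.}
Let $w_{k}(t)=Y_{k}(t+1)-Y_{k}(t)$ and $r_{k}(t)=1+\sigma\norm{\xi_{k}(t)}_{\infty}$, so that $\norm{w_{k}(t)}_{\infty}\leq r_{k}(t)$.
Consider the weighted path length
\[
\Pi(T)=\sum_{t<T}\sum_{k}r_{k}(t)\,\norm{X_{k}(t+1)-X_{k}(t)}_{1}.
\]
Since $\xi_{k}(t)$ is independent of $Y_{k}(t)$, we may apply Lemma~\ref{lem:choice} conditionally on $\xi_{k}(t)$.
Together with \eqref{eq:Fisher}, this gives
\begin{equation}
\label{eq:increment}
\ex[\Pi(t+1)-\Pi(t)]\leq\sum\nolimits_{k}8n_{k}^{4}\,\ex[r_{k}(t)^{2}]\sqrt{I(Y_{k}(t))}\leq C\sqrt{\Delta_{t}}
\end{equation}
for $t\geq2$.
As $\ex[\Pi(2)]<\infty$, it follows from \eqref{eq:total} that $\ex[\Pi(T)]=O(\sqrt{T\log T})$.

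By \eqref{eq:convex} and \eqref{eq:softmax},
\[
\Bigl\lvert\max_{\alpha}\sum_{t<T}\pair{w_{k}(t)}{e_{\alpha}-X_{k}(t)}\Bigr\rvert
\leq\Omega_{k}+\sum_{t<T}r_{k}(t)\,\norm{X_{k}(t+1)-X_{k}(t)}_{1}.
\]
Moreover, $\norm{v_{k}(X^{k}(t))-v_{k}(X(t))}_{\infty}\leq\sum_{\ell<k}\norm{X_{\ell}(t+1)-X_{\ell}(t)}_{1}$ by multilinearity.
Therefore
\begin{equation}
\label{eq:regret-NP}
\abs{\reg_{k}(T)}\leq\Omega_{k}+2\Pi(T)+\sigma\max_{\alpha}\Bigl\lvert\sum_{t<T}\pair{\xi_{k}(t)}{e_{\alpha}-X_{k}(t)}\Bigr\rvert.
\end{equation}
The last sums are martingales with conditionally Gaussian increments of variance at most $2$, so Part 1 follows from Lemma~\ref{lem:growth}.

\emph{Step 4: proof of Part 2.}
Here small regret confines the scores, and this reduces the entropy budget.
Let $x^{\ast}$ be the equilibrium.
The polytope $\strat$ is a finite union of polytopes on which $\gap$ is affine, and $\gap$ vanishes only at $x^{\ast}$.
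Comparing values at their vertices and using the convexity of the norm, we get $\norm{x-x^{\ast}}_{1}\leq C\gap(x)$ on $\strat$.
Now
\[
Y(T)-Y(0)-TJx^{\ast}=TJ(\bar X(T)-x^{\ast})+\sigma\sum\nolimits_{t<T}\xi(t).
\]
By \eqref{eq:gap} and \eqref{eq:regret-NP}, each coordinate of this vector has mean absolute value at most $C(\sqrt{T}+\ex[\Pi(T)])$.
Setting $q_{j}=1+2^{-j/2}\,\ex[\Pi(2^{j})]$, we deduce from \eqref{eq:maxent} that
\[
H(Y(2^{j}))\leq d\log(C2^{j/2}q_{j}).
\]
In the other direction, $H(F(Y(t)))\geq H(Y(t))$, so the entropy power inequality \eqref{eq:EPI} gives by induction
\[
H(Y(t))\geq\tfrac d2\log(2\pi e\sigma^{2}t)\quad\text{for all }t\geq1.
\]
For $j\geq2$, we use this at $t=2^{j-1}-1\geq2^{j-2}$ and obtain
\[
\sum\nolimits_{t=2^{j-1}}^{2^{j}}\Delta_{t}\leq d\log(Cq_{j}),
\]
where we may take $C\geq1$.
Summing \eqref{eq:increment} over $2^{j-1}\leq t<2^{j}$ and applying the Cauchy--Schwarz inequality, we find
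\[
q_{j}\leq1+q_{j-1}/\sqrt2+C\sqrt{\log(Cq_{j})}\leq q_{j-1}/\sqrt2+q_{j}/10+C'
\]
with constants independent of $j$.
Since $1/\sqrt2<9/10$, the sequence $q_{j}$ is bounded.
As $\Pi$ is nondecreasing, $\ex[\Pi(T)]=O(\sqrt{T})$, and \eqref{eq:regret-NP} completes the proof.
\end{proof}


\section{Discussion}
\label{sec:discussion}

We close with some comments on the scope of the results.

\subsection{Own-population effects}
The second example of Section~\ref{sec:replicator} shows that purification and no regret can both fail when a population plays against itself.
The relevant quantity is the divergence of the drift.
For a single population with payoffs $v(x)=Ax$, logit choice and constant intensities, we have
\[
\dive_{y}v(Q(y))=\sum\nolimits_{\alpha<\beta}x_{\alpha}x_{\beta}\,(A_{\alpha\alpha}+A_{\beta\beta}-A_{\alpha\beta}-A_{\beta\alpha}).
\]
If all the brackets are nonnegative, as they are in symmetric zero-sum games, then \eqref{eq:structure} holds on every face.
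The proofs of Theorem~\ref{thm:pure} and of the regret bounds in Theorem~\ref{thm:regret} then go through, with the equalities in \eqref{eq:div} replaced by $\geq$.

\subsection{Sharpness of the rates}
The exponent $1/2$ cannot be improved in Theorems~\ref{thm:regret} and~\ref{thm:Karlin}.
Take matching pennies, with strategies $\pm1$, payoffs $u_{1}(a)=a_{1}a_{2}=-u_{2}(a)$ and constant intensities, and let $m_{k}=X_{k,+}-X_{k,-}$.
Then $T\gap(\bar X(T))=\abs{\int_{0}^{T}m_{1}}+\abs{\int_{0}^{T}m_{2}}$, with sums in discrete time.
Up to a bounded term, the score difference of player $1$ is $2\int_{0}^{t}m_{2}+S(t)$, where $S$ is a Brownian motion or a Gaussian random walk.
If the expected gap were $o(T^{-1/2})$, then $m_{1}(t)-\sgn S(t)$ would tend to $0$ in probability.
So would the time average of $\sgn S$, which contradicts the arcsine law.

The same game shows that the number of switches in Theorem~\ref{thm:clocks} can be of order at least $\sqrt{T}$.
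Let $z_{k}=(Y_{k,+}-Y_{k,-})/2$ start at $1/2$.
At each date, $\abs{z_{1}}+\abs{z_{2}}$ changes by a fair $\pm1$ step, plus $1$ if a switch occurs.
This quantity stays positive, so the number of switches is at least the negative part of a simple random walk, minus $1$.

We do not know whether the factor $\sqrt{\log T}$ can be removed in general.
For smooth choice maps in Theorem~\ref{thm:regret}, it can be removed at most times.
Indeed, \eqref{eq:parts} and \eqref{eq:pathwise} give $\ex\abs{\reg_{k}(t)}\leq C\sqrt{t}+C\int_{1}^{t}\sqrt{I_{a}(s)}\,ds$, so Hardy's inequality and \eqref{eq:budget} yield
\[
\int_{1}^{T}\Bigl(\frac{\ex\abs{\reg_{k}(t)}}{\sqrt{t}}\Bigr)^{2}\frac{dt}{t}=O(\log T).
\]
The times at which $\ex\abs{\reg_{k}(t)}>\lambda\sqrt{t}$ thus have upper logarithmic density $O(\lambda^{-2})$.

\subsection{Cases left open}
Our method does not cover intensities $\sigma_{k\alpha}$ that depend on $x_{k}$, because \eqref{eq:structure} then fails.
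Nor does it cover simultaneous discrete-time play in games that are not zero-sum.
There, two players who switch at the same date can send distinct score vectors to the same point, and entropy may be lost.
We do not know whether Gaussian shocks still guarantee sublinear regret in that case.


\appendix
\section{Auxiliary inequalities}
\label{app:auxiliary}

We use the following classical facts about a random vector $Y$ in $\R^{m}$ with a bounded density $p$ and finite second moments \citep{CT06,DCT91}.
Its entropy is finite and, for any constants $c_{i}$,
\begin{equation}
\label{eq:maxent}
H(Y)\leq\sum_{i}\tfrac12\log\bigl(2\pi e\,\ex[(Y_{i}-c_{i})^{2}]\bigr),
\qquad
H(Y)\leq\sum_{i}\log\bigl(2e\,\ex\abs{Y_{i}-c_{i}}\bigr).
\end{equation}
If $\xi$ is an independent standard Gaussian vector, the entropy power inequality states that
\begin{equation}
\label{eq:EPI}
e^{2H(Y+\sigma\xi)/m}\geq e^{2H(Y)/m}+2\pi e\sigma^{2}.
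\end{equation}
If $p$ is smooth, the inequalities of \citet{Sta59} and \citet{Nas58} state that
\begin{gather}
\label{eq:Stam}
e^{2H(Y)/m}\,I(Y)\geq2\pi em,\\
\label{eq:Nash}
\int\norm{\nabla p}_{2}^{2}\geq c_{m}\Bigl(\int p^{2}\Bigr)^{1+2/m},
\end{gather}
where $c_{m}>0$ depends only on $m$.
Finally, Pinsker's inequality states that $\abs{\int U\,d\rho-\int U\,d\rho'}\leq\sqrt{2\dkl(\rho\,\|\,\rho')}$ for probability measures $\rho,\rho'$ and $\abs{U}\leq1$.

The first two lemmas below are also standard; we include their short proofs.

\begin{lemma}
\label{lem:growth}
\begin{enumerate}
\item
If $A(T)\geq0$ is nondecreasing and $\ex[A(T)]=O(T^{a}\log^{b}T)$ with $a,b\geq0$, then $A(T)=O(T^{a}\log^{b+3/2}T)$ \textup(a.s.\textup).
\item
Let $M_{1},\dotsc,M_{n}$ be discrete-time or continuous martingales such that $\ex[e^{\lambda M_{i}(T)}]\leq e^{c\lambda^{2}T/2}$ for all $\lambda\in\R$ and all $T$.
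Then $\max_{i}\abs{M_{i}(T)}$ has mean at most $\sqrt{2cT\log(2n)}$ and is $O(\sqrt{T\log\log T})$ \textup(a.s.\textup).
\end{enumerate}
\end{lemma}

For a martingale started at $0$, the hypothesis of Part 2 holds if it is continuous with quadratic variation at most $cT$, or if its increments are conditionally Gaussian with variance at most $c$.
By Hoeffding's lemma, it also holds with $c=1$ if the increments lie conditionally in intervals of length $2$.

\begin{proof}
Markov's inequality gives $\prob(A(2^{j})>2^{aj}j^{b+3/2})=O(j^{-3/2})$.
Doob's inequality gives $\prob(\sup_{t\leq2^{j}}\abs{M_{i}(t)}>\sqrt{4c2^{j}\log j})\leq2j^{-2}$.
Both almost sure claims now follow from the Borel--Cantelli lemma.
Finally, Jensen's inequality gives $\lambda\,\ex[\max_{i}\abs{M_{i}(T)}]\leq\log(2n)+c\lambda^{2}T/2$, and we optimize over $\lambda>0$.
\end{proof}

\begin{lemma}
\label{lem:entropy}
Let $Z$ be a random vector in $\R^{d}$ with a bounded density and finite second moments.
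In both cases below, $Y$ has the same two properties.
\begin{enumerate}
\item
Let $Y=F(Z)$, where $F$ is Borel, $F(z)-z$ is bounded, and $\vol(F^{-1}(E))\leq\vol(E)$ for all Borel $E$.
Then $H(Y)\geq H(Z)$.
\item
Let $Y$ be obtained by adding $\sigma\xi$ to the block $Z_{k}$, where $\xi$ is an independent standard Gaussian vector.
Then $H(Y)-H(Z)\geq\frac12\sigma^{2}I(Y_{k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the density of $Z$.
In both cases, $Y$ has finite second moments and a density $q\leq\sup p$.
In the first case, $\int q\circ F\leq\int q=1$, so Jensen's inequality gives
\[
H(Z)-H(Y)=\ex\Bigl[\log\frac{q(F(Z))}{p(Z)}\Bigr]\leq\log\int q\circ F\leq0.
\]

In the second case, $H(Y)-H(Z)$ is the mutual information between $\xi$ and $Y$.
It is at least the mutual information between $\xi$ and $Y_{k}$, which equals $\ex[\dkl(\nu\,\|\,\gamma)]$, where $\nu$ is the conditional law of $\xi$ given $Y_{k}$ and $\gamma$ is the standard Gaussian law.
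Testing the variational formula for relative entropy on linear functions gives $\dkl(\nu\,\|\,\gamma)\geq\frac12\norm{\ex[\xi\mid Y_{k}]}_{2}^{2}$.
Finally, if $q_{k}$ is the density of $Y_{k}$, differentiating the Gaussian kernel shows that $\ex[\xi\mid Y_{k}]=-\sigma\nabla\log q_{k}(Y_{k})$.
\end{proof}

The last lemma says that a player whose scores have small Fisher information can hardly be moved by a bounded increment, even if the increment is chosen with knowledge of those scores.

\begin{lemma}
\label{lem:choice}
Let $Q$ be a choice map on $\R^{n}$, let $Y$ have a smooth density $p$ on $\R^{n}$, and let $r>0$.
If $w$ is any random vector with $\norm{w}_{\infty}\leq r$, then
\[
\ex\norm{Q(Y+w)-Q(Y)}_{1}\leq8n^{4}r\sqrt{I(Y)}.
\]
\end{lemma}

\begin{proof}
Fix $y$ and $w$, and put $R=2nr$.
The function $\psi(z)=f(y+z)-f(y)-\pair{z}{Q(y)}$ is convex and nonnegative, and $Q(y+w)-Q(y)$ is a subgradient of $\psi$ at $w$.
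The points $w\pm re_{\alpha}$ lie in the convex hull of the points $\pm Re_{\beta}$, so
\[
r\,\abs{Q_{\alpha}(y+w)-Q_{\alpha}(y)}\leq\max_{\pm}\psi(w\pm re_{\alpha})\leq\sum_{\beta}[\psi(Re_{\beta})+\psi(-Re_{\beta})].
\]
Bounding each bracket by \eqref{eq:convex} and summing over $\alpha$, we get
\[
\norm{Q(y+w)-Q(y)}_{1}\leq2n^{2}\sum\nolimits_{\beta}[Q_{\beta}(y+Re_{\beta})-Q_{\beta}(y-Re_{\beta})].
\]
The right-hand side no longer involves $w$.
At $y=Y$, the mean of its $\beta$-th bracket is
\[
\int Q_{\beta}(z)\,[p(z-Re_{\beta})-p(z+Re_{\beta})]\,dz\leq2R\int\abs{\pd_{\beta}p}\leq4nr\sqrt{I(Y)},
\]
and the claim follows by summing over $\beta$.
\end{proof}


\end{document}
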